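\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmint}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\contr}{\,\lrcorner\,}

\begin{document}

\title[Convexity of the K-energy]
{Scalar curvature, $\epsilon$-geodesics, and convexity of the K-energy on Sasakian manifolds}
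\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the K-energy of a compact Sasakian manifold is convex along weak geodesics.
When the volume form in the $\epsilon$-geodesic equation is suitably chosen, the classical second variation formula and
an integration by parts show that the K-energy is convex along $\epsilon$-geodesics up to an error $O(\epsilon)$.
No Bergman kernels, fiberwise Monge-Amp\`ere equations, or truncations of the entropy are needed.
The same estimate gives the uniqueness of Sasaki-extremal metrics without a perturbation argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Reeb foliation of a Sasakian manifold is transversally K\"ahler, and canonical Sasakian metrics can be studied
through the space $\cH$ of transversal K\"ahler potentials.  Metrics of constant scalar curvature are the critical points
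of the K-energy $\cM$ on $\cH$.  In K\"ahler geometry T. Mabuchi~\cite{Mab87} showed that $\cM$ is convex along smooth
geodesics, but two potentials are in general joined only by a weak geodesic.  X. X. Chen~\cite{Che00a} constructed weak
geodesics as limits of smooth paths called $\epsilon$-geodesics, and P. Guan and X. Zhang~\cite{GuaZha12} did so for Sasakian
manifolds.  The second derivative of $\cM$ along an $\epsilon$-geodesic contains an error term involving the Ricci form of
the reference metric.  For this reason the applications to constant scalar curvature in both articles assume a nonpositive
first Chern class.

Convexity along weak geodesics on any compact K\"ahler manifold is due to R. Berman and B. Berndtsson~\cite{BeBer17};
see also their recent exposition~\cite{BeBer25}.  Their proof rests on the asymptotics and the plurisubharmonic variation of
local Bergman kernels.  X. X. Chen, L. Li and M. P\u{a}un~\cite{CLP16} gave a second proof, which uses solutions of fiberwise
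Monge-Amp\`ere equations, estimates for them, and a positivity theorem for their variation.  They also showed that a
truncated K-energy is almost convex along $\epsilon$-geodesics, and expressed the hope that convexity could be proved in this
way.  L. Li~\cite{Li21} discusses the difficulty, which is that the entropy is not known to converge along
$\epsilon$-geodesics.  The Bergman kernel proof was carried over to Sasakian manifolds by C. van Coevering~\cite{vC15} and by
X. Jin and X. Zhang~\cite{JinZha15}.

We give a simpler proof of the main theorem of~\cite{vC15}.  Let $M$ be a compact Sasakian manifold of dimension $2m+1$.
The definitions are recalled in \S~\ref{subsec:geo} and \S~\ref{subsec:K-en}.

\begin{thmint}\label{thmint:conv}
Let $\phi_t$, $0\leq t\leq 1$, be a weak $C^{1,1}_w$ geodesic.  Then $\cM(\phi_t)$ is a convex and continuous function of
$t\in[0,1]$.
\end{thmint}

The endpoints are not required to be smooth or nondegenerate.

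The idea is to change the volume form on the right-hand side of the $\epsilon$-geodesic equation.  If this side is
$\epsilon\,d\nu$, then the second variation formula gives
\[ \frac{d^2}{dt^2}\cM(u_t)\geq-\epsilon\int_M (S_{u_t}-\ol{S})\,d\nu, \]
where $S_u$ is the transversal scalar curvature.  So we only need an upper bound on $\int_M S_u\,d\nu$.  Let $\omega$, $\rho$
and $d\mu$ be the transversal K\"ahler form, the transversal Ricci form and the volume form of the reference structure, and
choose $A>0$ with $\rho\leq A\omega$.  Lemma~\ref{lem:key} shows, by integration by parts, that for $u,v\in\cH$
\begin{equation}\label{eq:intro}
A\sup_M|u-v|\leq\frac13\quad\Longrightarrow\quad\int_M S_u\,e^{-Av}d\mu\leq 2Am\int_M e^{-Av}d\mu .
\end{equation}
We therefore take $d\nu=e^{-Av}d\mu$, where $v$ is a fixed smooth path uniformly close to the weak geodesic.  In the limit
$\epsilon\to0$ only lower semicontinuity of the entropy is needed.

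The one substantial result quoted in the proof is the existence of smooth $\epsilon$-geodesics, which is also how weak
$C^{1,1}_w$ geodesics are constructed.  From pluripotential theory we use two standard local facts about continuous
plurisubharmonic functions.  Pointwise convexity is obtained directly, with no intermediate statement in the sense of
distributions.  In particular we neither use nor reprove the weak subharmonicity of $\cM$ over general plane domains, which
is such an intermediate statement in~\cite{BeBer17,vC15}.

Keeping the positive terms in the estimate gives the principal application in~\cite{vC15} as well.  Let $\cS(\xi,J)$ be the
set of Sasakian structures with Reeb field $\xi$ and transversal complex structure $J$.

\begin{thmint}\label{thmint:unique}
Let $\omega_0^T,\omega_1^T$ be the transversal K\"ahler forms of two Sasaki-extremal structures in $\cS(\xi,J)$, for instance
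two structures of constant scalar curvature.  Then $\sigma^*\omega_1^T=\omega_0^T$ for a diffeomorphism $\sigma$ of $M$
preserving $\xi$ and $J$.
\end{thmint}

The proofs in~\cite{BeBer17,CPZ15,vC15} perturb $\cM$ by a strictly convex functional.  Here $\sigma$ is constructed from the
$\epsilon$-geodesics, by extending the argument Chen~\cite{Che00a} gave for negative first Chern class.

To our knowledge the estimate (\ref{eq:intro}), and its use in choosing the $\epsilon$-geodesics, are new.  Several other
ideas are borrowed.  Applying the second variation formula to $\epsilon$-geodesics is Chen's method.  A weight of the form
$e^{-A\phi}$ appears in~\cite{BeBer17,CLP16}, where it sets the level at which the entropy is truncated.  Controlling a trace
by the Laplacian of an exponential of the potential is familiar from S.-T. Yau's second order estimate~\cite{Yau78}.
Approximating the endpoints with convergent entropy, and using semicontinuity in between, is how R. Berman, T. Darvas and
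C. H. Lu~\cite{BDL17} extend convexity to finite energy geodesics.

In \S~\ref{sec:Sasak} we fix notation and compare $\epsilon$-geodesics with weak geodesics.  Theorem~\ref{thmint:conv} is
proved in \S~\ref{sec:energy}.  Theorem~\ref{thmint:unique} is proved in \S~\ref{sec:unique}, which is not needed for
Theorem~\ref{thmint:conv}.

\section{Sasakian geometry and geodesics}\label{sec:Sasak}

\subsection{Transversal K\"ahler structure}

Let $(g,\eta,\xi,\Phi)$ be a Sasakian structure on a compact connected manifold $M$ of dimension $2m+1$; see~\cite{BoGa08}.
A function is \emph{basic} if it is invariant under the flow of $\xi$.  The closure of this flow is a compact torus $\T$ of
automorphisms of the structure.  The manifold is covered by foliation charts $W\times I$, with $W\subset\C^m$ and $I\subset\R$
an interval, in which $\xi=\del_x$.  Basic functions depend only on $z\in W$, and on them we put
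$dd^c=\sqrt{-1}\del\dbar$.  The transversal K\"ahler form $\omega=\frac12 d\eta$ is given in a chart by $\omega=dd^cp$, with
$p$ smooth and strictly plurisubharmonic (psh) on $W$.

Write $\omega_u=\omega+dd^cu$, and let $\cH$ be the set of smooth real basic functions $u$ with $\omega_u>0$.  Put
\[ d\mu=\omega^m\wedge\eta,\qquad d\mu_u=\omega_u^m\wedge\eta=f_u\,d\mu .\]
For $u\in\cH$ write $\omega_u=\sqrt{-1}g_{j\ol{k}}dz^j\wedge d\ol{z}^k$, let $\tr_u$ be the trace with respect to
$\omega_u$, and set
\[ \Delta_ua=g^{j\ol{k}}a_{j\ol{k}},\qquad \del_u^{\#}a=g^{j\ol{k}}a_{\ol{k}}\del_j,\qquad
\langle\del a,\del b\rangle_u=\re\bigl(g^{j\ol{k}}a_jb_{\ol{k}}\bigr), \]
the last for real $a,b$.  If $\rho$ is the transversal Ricci form of $\omega$, then the transversal scalar curvature of
$\omega_u$ is
\begin{equation}\label{eq:scal}
S_u=\tr_u\rho-\Delta_u\log f_u .
\end{equation}
Its mean $\ol{S}$ with respect to $d\mu_u$ is independent of $u$.  For smooth complex valued basic functions we have
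\begin{equation}\label{eq:parts}
\int_M a\,\Delta_ub\;d\mu_u=-\int_M(\del_u^{\#}a)(b)\,d\mu_u ,
\end{equation}
which equals $-\int_M\langle\del a,\del b\rangle_u\,d\mu_u$ when $a,b$ are real.  This is Stokes' theorem for
$a\,\del b\wedge\omega_u^{m-1}\wedge\eta$; the term containing $d\eta$ is a basic form of degree $2m+1$, hence zero.
Throughout, $\|\cdot\|$ denotes the supremum norm.

\subsection{Weak geodesics and $\epsilon$-geodesics}\label{subsec:geo}

A path $u_t$, $0\leq t\leq1$, of basic functions is regarded in a chart as a function of $(z,\tau)\in W\times\C$, where
$t=\re\tau$.

\begin{defn}
A \emph{weak geodesic} is a continuous basic function $\phi$ on $M\times[0,1]$ such that, in every chart, $p+\phi$ is psh in
$(z,\tau)$ for $0<t<1$ and satisfies $(dd^c(p+\phi))^{m+1}=0$ there.  It is a \emph{weak $C^{1,1}_w$ geodesic} if in addition
$\phi$ is $C^1$ and its complex Hessian in $(z,\tau)$ is bounded.
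\end{defn}

The Monge-Amp\`ere operator is that of Bedford and Taylor; for a bounded complex Hessian it is the pointwise exterior power.
We need two facts about continuous psh functions on open subsets of $\C^n$, for which see~\cite{BeTa76,Dem12}.
\begin{itemize}
\item[(P1)] If $w_j\to w$ locally uniformly, then $(dd^cw_j)^k\to(dd^cw)^k$ weakly, as forms with measure coefficients,
for $1\leq k\leq n$.
\item[(P2)] Suppose $w,w'$ are defined near a closed ball $B$ and $(dd^cw)^n=0$.  If $w'\leq w$ on $\del B$, then
$w'\leq w$ on $B$.
\end{itemize}

For a smooth path $u$ in $\cH$ put
\[ c(u)=\ddot{u}-|\del\dot{u}|_u^2 .\]
Taking a Schur complement shows that the complex Hessian of $p+u$ in $(z,\tau)$ has determinant
\begin{equation}\label{eq:det}
\tfrac14\,c(u)f_u\det(p_{j\ol{k}}),
\end{equation}
and that it is positive definite when $c(u)>0$.  Given a smooth positive basic function $\kappa$ on $M\times[0,1]$, we call
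$u$ an \emph{$\epsilon$-geodesic with density $\kappa$} if
\begin{equation}\label{eq:eps-geo}
c(u)\,d\mu_u=\epsilon\kappa\,d\mu .
\end{equation}

\begin{thm}[\cite{GuaZha12}]\label{thm:GZ}
Fix $\psi_0,\psi_1\in\cH$ and a density $\kappa$.
\begin{itemize}
\item[(i)] For $0<\epsilon\leq1$ there is a unique $\epsilon$-geodesic $u=u^\epsilon$ with density $\kappa$ from $\psi_0$
to $\psi_1$, smooth on $M\times[0,1]$.
\item[(ii)] We have $\|u\|_{C^1}\leq C$, $\ddot{u}\leq C$ and $\omega_u\leq C\omega$, with $C$ independent of $\epsilon$.
There is a weak $C^{1,1}_w$ geodesic from $\psi_0$ to $\psi_1$.
\end{itemize}
\end{thm}

These are Theorems 1 and 2 of~\cite{GuaZha12}, in the numbering of the arXiv version.  The equation is written there on the
part $1\leq r\leq\frac32$ of the cone, with $t=2(r-1)$ and an arbitrary smooth positive basic right-hand side.  The
computation proving their Proposition 2 converts it to (\ref{eq:eps-geo}).  Part (ii) is used only in \S~\ref{sec:unique}.

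\subsection{Comparison with weak geodesics}

The following is a standard use of the maximum principle.

\begin{lem}\label{lem:compare}
Let $\phi$ be a weak geodesic, let $\psi_0,\psi_1\in\cH$, and put $\delta=\max_{i=0,1}\|\psi_i-\phi_i\|$.  For any fixed
density, the $\epsilon$-geodesics $u^\epsilon$ from $\psi_0$ to $\psi_1$ satisfy
\[ \limsup_{\epsilon\to0}\|u^\epsilon-\phi\|\leq\delta .\]
\end{lem}
\begin{proof}
Write $u=u^\epsilon$ and $\zeta=(z,\tau)$.  Suppose $u-\phi$ attains its maximum $b$ at a point $\zeta_0$ with $0<t<1$.  For
small $r,\gamma>0$ the function $p+u-b+\gamma(r^2-|\zeta-\zeta_0|^2)$ is psh near the ball $|\zeta-\zeta_0|\leq r$.  It is
at most $p+\phi$ on the boundary and exceeds $p+\phi$ at the center, contrary to (P2).  Hence $u-\phi\leq\delta$.

Now fix $0<s<1$, suppose $\epsilon\kappa\leq s^{m+1}$, and put $\underline{\phi}=(1-s)\phi+s(t^2-t)$.  Suppose
$\underline{\phi}-u$ attains its maximum at a point with $0<t<1$.  At that point the smooth function $p+u-s(p+t^2-t)$, plus a
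constant, touches the psh function $(1-s)(p+\phi)$ from above.  By the sub-mean value inequality on complex lines its complex
Hessian is nonnegative there, so $dd^c(p+u)\geq s\,dd^c(p+t^2)$.  Taking determinants and using (\ref{eq:det}) gives
$\epsilon\kappa=c(u)f_u\geq2s^{m+1}$, a contradiction.  Hence $\underline{\phi}-u\leq\delta+s\|\phi\|$, and
$\phi-u\leq\delta+s(2\|\phi\|+1)$.  Since $s$ is arbitrary, the lemma follows.
\end{proof}

\section{The K-energy}\label{sec:energy}

\subsection{Mabuchi K-energy on weak potentials}\label{subsec:K-en}

Let $\cH_{1,1}$ be the set of basic $C^1$ functions $u$ for which the current $\omega_u$ is nonnegative and has bounded
coefficients.  If $\phi$ is a weak $C^{1,1}_w$ geodesic, then $\phi_t\in\cH_{1,1}$ for every $t\in[0,1]$.  Indeed, for large
$C$ both $p+\phi$ and $C(|z|^2+|\tau|^2)-\phi$ are continuous and psh, so their restrictions to each slice are psh.

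The K-energy is defined on $\cH_{1,1}$ by Chen's formula~\cite{Che00b}
\begin{equation}\label{eq:K-en}
\cM(u)=\ol{S}\,\cE(u)-\cE^{\rho}(u)+\int_Mf_u\log f_u\,d\mu ,
\end{equation}
where
\begin{gather*}
\cE(u)=\frac{1}{m+1}\sum_{k=0}^m\int_Mu\,\omega_u^k\wedge\omega^{m-k}\wedge\eta,\\
\cE^\rho(u)=\sum_{k=0}^{m-1}\int_Mu\,\omega_u^k\wedge\omega^{m-1-k}\wedge\rho\wedge\eta .
\end{gather*}
The last term of (\ref{eq:K-en}) is the \emph{entropy}.  Along a smooth path in $\cH$ we have the classical
formulae~\cite{Mab87,Che00a,FOW09,GuaZha12}
\begin{align}
\frac{d}{dt}\cM(u_t)&=-\int_M\dot{u}\,(S_u-\ol{S})\,d\mu_u,\label{eq:first}\\
\frac{d^2}{dt^2}\cM(u_t)&=\int_M|\dbar\del_u^{\#}\dot{u}|_u^2\,d\mu_u-\int_Mc(u)(S_u-\ol{S})\,d\mu_u .\label{eq:second}
\end{align}
To pass from the first to the second, use $\frac{d}{dt}d\mu_u=\Delta_u\dot{u}\,d\mu_u$ and the linearization
$\frac{d}{dt}S_u=-\re\,(\dbar\del_u^{\#})^*\dbar\del_u^{\#}\dot{u}+\langle\del S_u,\del\dot{u}\rangle_u$, and apply
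(\ref{eq:parts}) with $a=\dot{u}(S_u-\ol{S})$ and $b=\dot{u}$.

The K\"ahler version of the next lemma is well known; compare~\cite{BeBer17,BDL17}.

\begin{lem}\label{lem:approx}
Let $u\in\cH_{1,1}$.
\begin{itemize}
\item[(i)] If $u_j\in\cH_{1,1}$ and $u_j\to u$ uniformly, then $\cM(u)\leq\liminf\cM(u_j)$.
\item[(ii)] There are $u_j\in\cH$ such that $u_j\to u$ uniformly and $\cM(u_j)\to\cM(u)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) In a chart, each measure occurring in $\cE$ and $\cE^\rho$ is the product of a measure on $W$ with $dx$.  By (P1) and a
partition of unity these measures converge weakly on $M$.  So $\cE(u_j)\to\cE(u)$, $\cE^\rho(u_j)\to\cE^\rho(u)$, and
$f_{u_j}d\mu\to f_u\,d\mu$ weakly.  For bounded $f\geq0$ we have
\[ \int_Mf\log f\,d\mu=\sup_{a\in C^0(M)}\int_M(af-e^{a-1})\,d\mu .\]
This follows from the inequality $af-e^{a-1}\leq f\log f$, on approximating $1+\log\max(f,s)$ boundedly and almost everywhere
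by continuous functions and letting $s\to0$.  So the entropy is lower semicontinuous under weak convergence.

(ii) Extend $dd^c$ to all functions on $M$ by $dd^ca=-\frac12d(da\circ\Phi)$.  This operator commutes with $\T$.  Take a
finite partition of unity $\{\chi_\alpha\}$ subordinate to foliation charts.  Let $(\,\cdot\,)_{\alpha,j}$ denote
mollification in $z$, at scale $1/j$, in the chart $\alpha$, and put $\tilde{u}_j=\sum\chi_\alpha u_{\alpha,j}$.  Since
$u_{\alpha,j}\to u$ in $C^1$ on the support of $\chi_\alpha$, the product rule applied to
$\tilde{u}_j-u=\sum\chi_\alpha(u_{\alpha,j}-u)$ gives
\[ \omega+dd^c\tilde{u}_j=\sum_\alpha\chi_\alpha\,(\omega_u)_{\alpha,j}+o(1) \]
uniformly on $M$.  The sum on the right is a nonnegative transversal $(1,1)$-form, is uniformly bounded, and tends to
$\omega_u$ in $L^1$.  Averaging over $\T$ preserves these properties, because $u$ is $\T$-invariant.  So the average
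$\hat{u}_j$ of $\tilde{u}_j$ is smooth and basic, tends uniformly to $u$, and satisfies $\omega_{\hat{u}_j}\geq-s_j\omega$
with $0<s_j\to0$.  Then $u_j=\hat{u}_j/(1+2s_j)$ lies in $\cH$, and the functions $f_{u_j}$ are uniformly bounded and tend to
$f_u$ in $L^1$.  Thus the entropies converge, and the other two terms of (\ref{eq:K-en}) converge as in (i).
\end{proof}

\subsection{An integral bound on the scalar curvature}

Fix once and for all $A>0$ with $\rho\leq A\omega$.  The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $u,v\in\cH$ satisfy $A\|u-v\|\leq\frac13$.  Put $d\nu=e^{-Av}d\mu$, and define $F$ by $d\mu_u=e^Fd\nu$.  Then
\begin{align}
A\int_M\tr_u\omega_v\,d\nu&\leq2Am\,\nu(M)+\frac12\int_M|\del F|_u^2\,d\nu,\label{eq:key-tr}\\
\int_MS_u\,d\nu&\leq2Am\,\nu(M)-\frac12\int_M|\del F|_u^2\,d\nu.\label{eq:key-S}
\end{align}
\end{lem}
\begin{proof}
Taking $a=e^{-F}$ in (\ref{eq:parts}) gives, for every smooth real basic function $b$,
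\begin{equation}\label{eq:parts-nu}
\int_M\Delta_ub\,d\nu=\int_M\langle\del b,\del F\rangle_u\,d\nu .
\end{equation}
The function $h=\sqrt2\,e^{A(v-u)}$ takes values in $[1,2]$, because $e^{1/3}<\sqrt2$.  Since
$\Delta_u(v-u)=\tr_u\omega_v-m$ and $\tr_u\omega_v>0$,
\[ \Delta_uh=Ah\,(\tr_u\omega_v-m)+\frac{|\del h|_u^2}{h}\geq A\tr_u\omega_v-2Am+\frac12|\del h|_u^2 .\]
Integrate against $d\nu$, and use (\ref{eq:parts-nu}) together with
$\langle\del h,\del F\rangle_u-\frac12|\del h|_u^2\leq\frac12|\del F|_u^2$.  This proves (\ref{eq:key-tr}).

Next, $\log f_u=F-Av$, so (\ref{eq:scal}) gives
\[ S_u=\tr_u(\rho+A\,dd^cv)-\Delta_uF\leq A\tr_u\omega_v-\Delta_uF .\]
By (\ref{eq:parts-nu}) we have $\int_M\Delta_uF\,d\nu=\int_M|\del F|_u^2\,d\nu$, so (\ref{eq:key-S}) follows from
(\ref{eq:key-tr}).
\end{proof}

\subsection{Convexity along weak geodesics}

\begin{prop}\label{prop:almost}
Let $\phi$ be a weak geodesic, and let $\psi_0,\psi_1\in\cH$ satisfy $\|\psi_i-\phi_i\|<\frac{1}{6A}$ for $i=0,1$.  There
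are a smooth path $v$ in $\cH$ and a constant $C$ with the following property.  For all small $\epsilon$, the
$\epsilon$-geodesic $u$ from $\psi_0$ to $\psi_1$ with density $e^{-Av}$ satisfies $A\|u-v\|\leq\frac13$ and
\begin{equation}\label{eq:almost}
\frac{d^2}{dt^2}\cM(u_t)\geq\int_M|\dbar\del_u^{\#}\dot{u}|_u^2\,d\mu_u+\frac{\epsilon}{2}\int_M|\del F|_u^2\,d\nu_t
-C\epsilon\ \geq\ -C\epsilon ,
\end{equation}
where $d\nu_t=e^{-Av_t}d\mu$ and $d\mu_{u_t}=e^Fd\nu_t$.
\end{prop}
\begin{proof}
Let $v$ be the $\epsilon_0$-geodesic with density $1$ from $\psi_0$ to $\psi_1$.  By Lemma~\ref{lem:compare} we can fix
$\epsilon_0$ so that $\|v-\phi\|<\frac{1}{6A}$.  The same lemma, now with the fixed density $e^{-Av}$, gives
$\|u-\phi\|<\frac{1}{6A}$ for all small $\epsilon$.  So Lemma~\ref{lem:key} applies to $u_t,v_t$ for every $t$.  Since
$c(u)\,d\mu_u=\epsilon\,d\nu_t$, the last term of (\ref{eq:second}) is
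\[ -\epsilon\int_M(S_u-\ol{S})\,d\nu_t\geq\frac{\epsilon}{2}\int_M|\del F|_u^2\,d\nu_t-\epsilon\,(2Am-\ol{S})\,\nu_t(M), \]
by (\ref{eq:key-S}).  Take $C=|2Am-\ol{S}|\max_t\nu_t(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmint:conv}]
The restriction of $\phi$ to a subinterval is again a weak $C^{1,1}_w$ geodesic after an affine change of parameter.  As
nothing is assumed about the endpoints, convexity follows once we show
\begin{equation}\label{eq:chord}
\cM(\phi_t)\leq(1-t)\cM(\phi_0)+t\cM(\phi_1),\qquad0\leq t\leq1 .
\end{equation}
By Lemma~\ref{lem:approx}(ii) choose $\psi_i^j\in\cH$ with $\psi_i^j\to\phi_i$ uniformly and $\cM(\psi_i^j)\to\cM(\phi_i)$,
for $i=0,1$.  For each large $j$ apply Proposition~\ref{prop:almost} and Lemma~\ref{lem:compare} to $\psi_0^j,\psi_1^j$,
taking $\epsilon$ small enough depending on $j$.  We get smooth paths $u^j$ in $\cH$ from $\psi_0^j$ to $\psi_1^j$ with
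\[ \|u^j-\phi\|\leq\max_i\|\psi_i^j-\phi_i\|+\frac1j,\qquad\frac{d^2}{dt^2}\cM(u_t^j)\geq-\frac1j .\]
Hence
\[ \cM(u_t^j)\leq(1-t)\cM(\psi_0^j)+t\cM(\psi_1^j)+\frac{t(1-t)}{2j}. \]
Letting $j\to\infty$ and applying Lemma~\ref{lem:approx}(i) to the left-hand side gives (\ref{eq:chord}).

A finite convex function on $[0,1]$ is upper semicontinuous, and $\cM(\phi_t)$ is lower semicontinuous in $t$ by
Lemma~\ref{lem:approx}(i).  So it is continuous.
\end{proof}

\section{Uniqueness of extremal structures}\label{sec:unique}

By the transversal $\del\dbar$-lemma, the transversal K\"ahler form of any structure in $\cS(\xi,J)$ is $\omega_u$ for some
$u\in\cH$; see~\cite{BoGaSi08}.  The structure is \emph{Sasaki-extremal} if $V=\del_u^{\#}S_u$ is transversally holomorphic,
and $V$ is then called its \emph{extremal field}.

\subsection{Transversally holomorphic vector fields}

Identify the normal bundle of the Reeb foliation with $D=\ker\eta$, and let $\hol$ be the Lie algebra of basic, transversally
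holomorphic sections of $D^{1,0}$.  If $Y\in\hol$, possibly depending on time, then the flow of $\re Y$ preserves $\xi$
and $J$.

The space $\hol$ is the kernel of the first order operator $PZ=(\dbar Z,\mathcal{L}_\xi Z)$ on sections of $D^{1,0}$, where
$\dbar Z$ is the transversal covariant derivative along $D^{0,1}$.  The symbol of $P$ is injective, so $P^*P$ is elliptic on
$M$ and $\hol$ is finite dimensional.  Let $\Pi$ be the $L^2$ projection onto $\hol$ and $G$ the Green operator of $P^*P$.
Then $1-\Pi=(GP^*)P$.  The operator $GP^*$ is pseudodifferential of order $-1$, hence bounded on $L^1$.  So for smooth basic
$Z$, with norms taken in the reference metric,
\begin{equation}\label{eq:elliptic}
\int_M|Z-\Pi Z|\,d\mu\leq C\int_M|\dbar Z|\,d\mu .
\end{equation}

Let $\fh\subset\hol$ be the subalgebra of fields $Y=\del_0^{\#}\theta^Y$, where $\theta^Y$ is a complex basic function with
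$\int_M\theta^Yd\mu=0$.  For $u\in\cH$ the function $\theta_u^Y=\theta^Y+Y(u)$ satisfies $\del_u^{\#}\theta_u^Y=Y$.
Differentiating along a smooth path in $\cH$ and using (\ref{eq:parts}) shows that $\int_M\theta_u^Yd\mu_u=0$, that the
Futaki-Mabuchi form~\cite{FuMa95}
\[ B(Y,Z)=\int_M\theta_u^Y\theta_u^Z\,d\mu_u \]
is independent of $u$, and that
\begin{equation}\label{eq:moment}
\frac{d}{dt}\int_M\dot{u}\,\theta_u^Y\,d\mu_u=\int_Mc(u)\,\theta_u^Y\,d\mu_u .
\end{equation}
If $\omega_u$ is extremal with field $V$, then $\theta_u^V=S_u-\ol{S}$.

We quote the Sasakian versions of classical theorems of Futaki and Calabi.

\begin{thm}[\cite{BoGaSi08,FOW09}]\label{thm:Calabi}
For $Y\in\fh$ the integral $\int_M\theta_u^Y(S_u-\ol{S})\,d\mu_u$ is independent of $u\in\cH$.  If $\omega_u$ is extremal
with field $V$, then $\fh=\bigoplus_{\lambda\geq0}\fh^\lambda$, where $\ad V=\lambda$ on $\fh^\lambda$, and $\fh^0$ is spanned
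over $\C$ by fields $Y$ for which $\theta_u^Y$ is real.
\end{thm}

The conjugacy of extremal fields~\cite{FuMa95} is a known consequence.  We include the proof in the form needed here.

\begin{lem}\label{lem:same-field}
Let $\omega_{\phi_0},\omega_{\phi_1}$ be extremal, with fields $V_0,V_1$.  There is a diffeomorphism preserving $\xi$ and $J$
which pulls $\omega_{\phi_1}$ back to an extremal form $\omega_{\phi_1'}$, $\phi_1'\in\cH$, with field $V_0$.
\end{lem}
\begin{proof}
For $Y\in\fh$ we have $\mathcal{L}_{2\re Y}\,\omega_u=dd^c(2\re\theta_u^Y)$.  So pulling back by the flow of $2\re Y$
permutes the forms $\omega_u$, $u\in\cH$, and it acts on $\fh$ by $e^{t\ad Y}$.  As $B$ is independent of $u$, it is
$\ad$-invariant.

Decompose $\fh$ with respect to $V_0$.  Invariance gives $B(\fh^\lambda,\fh^0)=0$ for $\lambda>0$.  The form $B$ is
nondegenerate on $\fh^0$, since the potentials $\theta^Y_{\phi_0}$, $Y\in\fh^0$, form a space closed under conjugation.  By
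the first part of Theorem~\ref{thm:Calabi}, $B(V_0,\cdot)=B(V_1,\cdot)$.  Hence
$V_1-V_0\in\bigoplus_{\lambda>0}\fh^\lambda$.

If $V_1\neq V_0$, let $Y\in\fh^\lambda$ be the nonzero component of $V_1-V_0$ with least $\lambda$.  Since
$[Y,V_0]=-\lambda Y$ and $[\fh^\lambda,\fh^{\lambda'}]\subset\fh^{\lambda+\lambda'}$, the difference
$e^{\ad Y/\lambda}V_1-V_0$ involves only eigenvalues greater than $\lambda$.  Finitely many such pull-backs take $V_1$
to $V_0$.
\end{proof}

\subsection{Construction of the automorphism}

\begin{proof}[Proof of Theorem~\ref{thmint:unique}]
Write $\omega_i^T=\omega_{\phi_i}$.  By Lemma~\ref{lem:same-field} we may assume that both have the same extremal field $V$.
Apply Proposition~\ref{prop:almost} to the weak geodesic from $\phi_0$ to $\phi_1$, with $\psi_i=\phi_i$.  Let $u$ be the
resulting $\epsilon$-geodesic, and put
\[ X=\del_u^{\#}\dot{u},\qquad\Lambda=\tr_u\omega .\]
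We write $\iint$ for integration over $M\times[0,1]$ against $d\mu\,dt$.  Constants are independent of $\epsilon$, and norms
without subscript are taken in the reference metric.

At $t=0,1$ we have $S_u-\ol{S}=\theta_u^V$.  So (\ref{eq:first}) and (\ref{eq:moment}) give
\[ \int_0^1\frac{d^2}{dt^2}\cM(u_t)\,dt=-\epsilon\int_0^1\!\!\int_M\theta_u^V\,d\nu_t\,dt\leq C\epsilon, \]
because $u$ is bounded in $C^1$ by Theorem~\ref{thm:GZ}(ii).  Now integrate (\ref{eq:almost}) in $t$, and then use
(\ref{eq:key-tr}).  Since $v$ is a fixed smooth path in $\cH$, we obtain
\begin{equation}\label{eq:bounds}
\iint e^F|\dbar X|_u^2\leq C\epsilon,\qquad\iint|\del F|_u^2\leq C,\qquad\iint\Lambda\leq C .
\end{equation}

Next we show that $X$ is close to a path in $\hol$.  As in~\cite{Che00a}, we cut off the region where the volume form is
small.  Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.  Put
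\[ K=\tfrac14\log(1/\epsilon),\qquad Z=\chi(F/K)\,X .\]
We have $\Lambda^{-1}\omega\leq\omega_u\leq C\omega$ and $|X|_u^2\leq\ddot{u}\leq C$, by Theorem~\ref{thm:GZ}(ii).  Also
$\chi(F/K)\leq e^{K+F/2}$.  Therefore
\[ |X|\leq C\Lambda^{1/2},\qquad|\dbar Z|\leq C\Lambda^{1/2}\Bigl(e^{K}e^{F/2}|\dbar X|_u+K^{-1}|\del F|_u\Bigr). \]
By (\ref{eq:bounds}) and the Cauchy-Schwarz inequality, $\iint|X|\leq C$ and $\iint|\dbar Z|\leq C(\epsilon^{1/4}+K^{-1})$.
Where $Z\neq X$ we have $F<-K$, so $\Lambda\geq mf_u^{-1/m}\geq C^{-1}e^{K/m}$ by the inequality of arithmetic and geometric
means.  Thus $|X-Z|\leq Ce^{-K/(2m)}\Lambda$ everywhere.  Setting $Y_t=\Pi Z_t\in\hol$ and using (\ref{eq:elliptic}), we
conclude that
\begin{equation}\label{eq:X-Y}
\iint|X-Y|\to0\quad\text{as }\epsilon\to0,\qquad\iint|Y|\leq C .
\end{equation}

Let $\sigma_t$ be the flow of the smooth time dependent field $-\re Y_t$.  All norms on $\hol$ are equivalent, so
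$\int_0^1\|Y_t\|_{C^l}\,dt\leq C_l$ for every $l$.  By Gronwall's inequality $\sigma_t$ and $\sigma_t^{-1}$ are bounded in
every $C^l$, uniformly in $t$ and $\epsilon$.  From $X\contr\omega_u=\sqrt{-1}\,\dbar\dot{u}$ we get
$\del_t\omega_u=d(\re X\contr\omega_u)$, and Cartan's formula gives
\[ \sigma_1^*\omega_{\phi_1}-\omega_{\phi_0}=d\int_0^1\sigma_t^*\bigl(\re(X_t-Y_t)\contr\omega_{u_t}\bigr)\,dt .\]
The integral on the right tends to $0$ in $L^1$, by (\ref{eq:X-Y}) and $\omega_u\leq C\omega$.  Along a sequence
$\epsilon\to0$ the maps $\sigma_1$ converge smoothly to a diffeomorphism $\sigma$ preserving $\xi$ and $J$.  In the limit
$\sigma^*\omega_{\phi_1}=\omega_{\phi_0}$.
\end{proof}

\end{document}
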